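# A Subcubic-Time Algorithm for Tree Alignment

Claude

*Autonomous unpublished manuscript*

**Abstract.** The *alignment distance* between two ordered labeled trees is the least cost of overlaying them in a common supertree. Jiang, Wang and Zhang introduced it in 1994 and computed it in $O(nm\Delta^2)$ time for trees of sizes $n\ge m$ and maximum degree $\Delta$. Their worst-case bound of $O(n^4)$ has remained the best known. We give a combinatorial algorithm that takes $O(nm\min\{\Delta,m\})=O(n^3)$ time and $O(nm)$ space. It carries over to alignments the adaptive strategy of Demaine, Mozes, Rossman and Weimann for tree edit distance, which always decomposes the larger of two subproblems along a heavy path. The work of our algorithm consists of min-plus products, so the known fast algorithms for these give $O(n^{2.993})$ time for arbitrary real costs and $O(n^{2.686})$ time for unit costs. We also prove that the bound $nm\min\{\Delta,m\}$ is optimal for combinatorial algorithms, up to subpolynomial factors, unless Boolean matrix multiplication has a truly subcubic combinatorial algorithm.

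## 1 Introduction

There are two classical ways to extend string comparison to ordered trees. One asks for a cheap sequence of edits, and the other asks for a cheap common supertree. They agree on strings but differ on trees. The second, called *tree alignment* [14], is a standard model for comparing RNA secondary structures [5, 12]. One reason is that its output is again a tree, which can be aligned with further structures.

Let $F$ and $G$ be rooted ordered labeled trees. An *alignment* of $F$ and $G$ is an ordered forest in which every node is named by a node $v\in F$, by a node $w\in G$, or by a *matched pair* $(v,w)$. Deleting the nodes whose names do not involve $F$ must leave exactly $F$, where the children of a deleted node take its place. The same must hold for $G$. An unmatched node $u$ costs $c_{\rm del}(u)$ and a matched pair costs $c_{\rm rel}(v,w)$. These costs depend on the labels, and we assume constant-time access to them. The *alignment distance* is the minimum total cost.

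For example, take $F=r(x(a,b),c)$ and $G=r(a,y(b,c))$. Deleting $x$ and inserting $y$ turns $F$ into $G$ and keeps all three leaves. No alignment matches all three, because $x$ and $y$ would be incomparable ancestors of $b$. In an alignment, even the unmatched nodes have to nest.

**Previous results.** Let $n=|F|\ge m=|G|$, and let $\Delta\ge1$ bound the number of children of a node in either tree. The algorithm of Jiang, Wang and Zhang [14] takes $O(nm\Delta^2)$ time and $O(nm\Delta)$ space, which is $O(n^4)$ time in the worst case. Later work reduced the space [21], treated similar trees [13], and showed that the average running time is $O(nm)$ [10]; see the survey [4]. Chauve, Courtiel and Ponty [7] list the quartic bound as the best known, and we know of no improvement since.

Tree edit distance has fared differently. Klein [16] computed it in $O(n^3\log n)$ time, and Demaine, Mozes, Rossman and Weimann [9] in $O(n^3)$ time. Mao [18] broke the cubic barrier for unit costs. Nogler et al. [19] reduced the general problem to min-plus products, which Alman and Vassilevska Williams [1] recently showed to be computable in truly subcubic time. These edit distance algorithms dissolve an unmatched node into its children, so they do not compute alignments. The reduction of Bringmann et al. [6] from negative triangle to edit distance does not carry over either. It uses trees of bounded degree, which can be aligned in quadratic time.

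**Our results.** Fix a constant $2<\tau\le3$ such that the min-plus product of two real $N\times N$ matrices can be computed in $O(N^\tau)$ time. We prove the following.

- The alignment distance can be computed in $O(nm\min\{\Delta,m\}^{\tau-2})$ time (Theorem 1). The naive product gives $O(nm\min\{\Delta,m\})=O(n^3)$ time, which improves on [14] whenever $\Delta$ is unbounded. The deterministic product of [3] has $\tau<2.993$ and gives $O(n^{2.993})$ time.
- If the costs are integers bounded by a constant, the time is $O(nm^{(1+\omega)/2+\varepsilon})=O(n^{2.686})$, where $\omega$ is the matrix multiplication exponent (Theorem 2).
- Finding a positive-weight triangle in a tripartite graph with parts of sizes $n\ge m\ge d$ reduces to aligning trees of sizes $O(n)$ and $O(m)$ and degree $O(d)$ (Theorem 3). Our combinatorial bound is therefore conditionally optimal in all three parameters.

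The central idea comes from [9]: decompose both trees along heavy paths, and let the currently larger side decide the next step. From [18, 19] we take the use of border-to-border tables combined by min-plus products. Viewing a comparison of trees as a comparison of bracket strings follows [16, 17], and our pieces resemble the clusters of top trees [2]. What is new is a set of points at which an alignment can be cut and reassembled without violating the nesting. Few enough of these points are needed that two pieces of size $N$ have a table of size $O(N^2)$.

**Roadmap.** Section 2 recalls the two algorithms that we build on and sets up partial alignments. Section 3 presents and analyzes the algorithm, Section 4 proves the lower bound, and Section 5 concludes.

## 2 Background and Framework

We write a tree as a string of brackets, one opening and one closing bracket per node. The *positions* of the tree are the places between consecutive brackets and at the two ends, numbered from left to right. The *depth* of a position is the number of nodes open there. Let $o(v)$ be the position just before the opening bracket of $v$, and $c(v)$ the position just after its closing bracket. Put
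$$\langle v\rangle=[o(v),c(v)],\qquad \mathrm{ch}(v)=[o(v)+1,c(v)-1].$$

An interval is *balanced* if both its endpoints have the minimum depth in it. It then spells a possibly empty sequence of consecutive sibling subtrees. Its positions of minimum depth are its *gaps*. A balanced interval with an endpoint strictly inside $\langle v\rangle$ is contained in $\mathrm{ch}(v)$.

Give a matched pair the *score* $\eta(v,w)=c_{\rm del}(v)+c_{\rm del}(w)-c_{\rm rel}(v,w)$. For balanced intervals $I$ of $F$ and $J$ of $G$, let $\mathrm{sim}(I,J)$ be the largest total score of an alignment of the forests they spell. The alignment distance is $\sum_{u\in F\cup G}c_{\rm del}(u)-\mathrm{sim}(F,G)$, so we will compute $\mathrm{sim}(F,G)$.

The function $\mathrm{sim}$ is *monotone* under inclusion in each argument. Indeed, if $J\subseteq J'$ are balanced, we can replace $J$ in the bracket string of $J'$ by the bracket string of an alignment of $I$ and $J$.

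### 2.1 Jiang, Wang and Zhang's Algorithm [14]

Write $I=I'\langle v\rangle$ and $J=J'\langle w\rangle$. The last root of an alignment is named $(v,w)$, $v$ or $w$. Hence
$$
\mathrm{sim}(I,J)=\max\begin{cases}
\mathrm{sim}(I',J')+\mathrm{sim}(\mathrm{ch}(v),\mathrm{ch}(w))+\eta(v,w),\\
\max_{J=J_1J_2}\ \mathrm{sim}(I',J_1)+\mathrm{sim}(\mathrm{ch}(v),J_2),\\
\max_{I=I_1I_2}\ \mathrm{sim}(I_1,J')+\mathrm{sim}(I_2,\mathrm{ch}(w)),
\end{cases}
$$
where the splits are at gaps. In every subproblem that arises, one of the two intervals starts at a first child. This leaves $O(nm\Delta)$ subproblems, each taking $O(\Delta)$ time. There can be $\Theta(n^3)$ of them, so a subcubic algorithm has to avoid computing most.

### 2.2 Demaine, Mozes, Rossman and Weimann's Algorithm [9]

In every internal node, call one child with the largest subtree *heavy* and the other children *light*. A *heavy path* starts at the root or at a light node and follows heavy children down to a leaf [11]. The subtree of a light node has at most half the size of its parent's subtree.

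Klein's algorithm follows the heavy paths of one fixed tree. The algorithm of [9] follows the heavy path of whichever tree is currently larger, so the two trees can exchange roles in every recursive call. We use the same rule. It will guarantee that only $O((n/N)^2)$ subproblems have size about $N$.

### 2.3 The Bracket Word Framework

A *point* $s=(x_s,y_s)$ consists of a position of $F$ and a position of $G$. Points are compared coordinatewise.

A *letter* is a bracket of $F$, a bracket of $G$, or a *joint letter*. A joint letter consists of the two opening brackets, or the two closing brackets, of some $v\in F$ and $w\in G$. The *name* of a letter is $v$, $w$ or $(v,w)$ accordingly. A *word from $s$ to $t$* is a sequence of letters whose $F$-brackets spell $[x_s,x_t]$ and whose $G$-brackets spell $[y_s,y_t]$. It *visits* a point before and after each letter.

**Definition 1 (Proper word).** Read a word from left to right, pushing its opening letters on an initially empty stack. The word is *proper* if the following conditions hold.

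1. A closing letter that finds the stack nonempty has the same name as the top letter, which it pops.
2. No joint closing letter finds the stack empty, and no joint opening letter remains at the end.

The score of a proper word is the sum of $\eta(v,w)$ over its joint opening letters. For $s\le t$, let $D(s,t)$ be the largest score of a proper word from $s$ to $t$.

If $s$ and $t$ share a coordinate, then $D(s,t)=0$. If both intervals are balanced, the proper words are exactly the bracket strings of alignments, and $D(s,t)=\mathrm{sim}([x_s,x_t],[y_s,y_t])$.

Suppose a proper word contains both brackets of a node $u$. The factor from the first to the second, inclusive, is the bracket string of a tree. It therefore spells balanced intervals of both $F$ and $G$. We call it the *factor of $u$*.

In general, two proper words need not concatenate to a proper word. The next lemma gives a condition under which they do.

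**Lemma 1.** *Let $s\le r\le t$. Suppose that $x_r$ has minimum depth in $[x_s,x_t]$, or that $y_r$ has minimum depth in $[y_s,y_t]$. Then $D(s,t)\ge D(s,r)+D(r,t)$. Moreover, cutting a proper word from $s$ to $t$ at a visit to $r$ gives two proper words.*

*Proof.* By symmetry assume the condition on $x_r$. Every node of $F$ that opens in $[x_s,x_r]$ also closes there, and every node that closes in $[x_r,x_t]$ also opens there. So a cut at $r$ separates no two joint letters of the same name, and condition 2 holds for both parts. Condition 1 is inherited by prefixes and suffixes.

Now take proper words from $s$ to $r$ and from $r$ to $t$. The first leaves on its stack only nodes of $G$, namely those opened after $y_s$ and still open at $y_r$. The closing letters that find the stack empty in the second word close nodes of $G$ that are open at $y_r$, innermost first. In the concatenation they pop the correct letters for as long as any remain. So the concatenation is proper. ∎

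**Lemma 2.** *For $v\in F$ and positions $y\le y'$ of $G$, the value $D((o(v),y),(c(v),y'))$ is the maximum of $\mathrm{sim}(\langle v\rangle,J)$ over balanced $J\subseteq[y,y']$. It is also the maximum of the following values:*

- *$\mathrm{sim}(\mathrm{ch}(v),J)$, for balanced $J\subseteq[y,y']$;*
- *$\eta(v,w)+\mathrm{sim}(\mathrm{ch}(v),\mathrm{ch}(w))$, for $\langle w\rangle\subseteq[y,y']$.*

*Proof.* In a proper word, all joint letters lie in the factor of $v$. This factor aligns $\langle v\rangle$ with a balanced interval, and its root is named $v$ or $(v,w)$. Conversely, any such alignment can be substituted for that interval in the bracket string of $[y,y']$, and the result is proper. ∎

Call a set $Z$ of points *admissible* if $Z\subseteq X\times Y$ for balanced intervals $X$ and $Y$, and every $(x,y)\in Z$ has $x$ a gap of $X$ or $y$ a gap of $Y$. Lemma 1 then applies to all $s\le r\le t$ in $Z$. The next lemma is the only place where the algorithm multiplies matrices.

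**Lemma 3.** *Let $Z$ be an admissible set of $O(N)$ points, and suppose that $D$ is known for some pairs in $Z$. In $O(N^\tau)$ time we can compute $D(s,t)$ for all pairs that have an optimal word which can be cut, at points of $Z$, into $O(1)$ factors whose end pairs are known.*

*Proof.* Let $Q$ be the $Z\times Z$ matrix holding the known values, zeros on the diagonal, and $-\infty$ elsewhere. Raise $Q$ to a sufficiently large constant power under the max-plus product. By the inequality in Lemma 1, no entry exceeds $D$. By the second part of Lemma 1, the entries of the stated pairs are at least $D$. ∎

## 3 The Algorithm

We first define the subproblems and two ways of combining them. We then give the recursion, which takes $O(n^\tau)$ time. Finally we obtain the dependence on $m$ and $\Delta$, and treat small integer costs.

**Pieces.** A *piece* $A$ of a tree has a balanced interval $\mathrm{ext}(A)$, its *extent*. There are two kinds.

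- A *run* consists of a possibly empty sequence of consecutive light siblings, with their subtrees.
- Let $u_1,\dots,u_k$ be a heavy path, listed from the top. Put $H_i=\langle u_i\rangle$ for $i\le k$, and let $H_{k+1}$ be the empty interval $\mathrm{ch}(u_k)$. For $i\le j$, the *segment* $(H_i,H_j)$ has extent $H_i$ and *hole* $H_j$. It consists of the nodes in $H_i$ that are not in $H_j$. The segment $(H_1,H_{k+1})$ is the *full segment* of $u_1$.

Runs have no hole. References below to an absent or empty hole can be ignored.

The size $|A|$ is the number of nodes of $A$. The set $\mathrm{pos}(A)$ consists of the positions of the extent that are not strictly inside the hole, so $|\mathrm{pos}(A)|\le2|A|+2$. The *boundary* $\partial A$ consists of the endpoints of the extent and of the hole. A *window* of $A$ is a balanced interval with both endpoints in $\mathrm{pos}(A)$. Every balanced subinterval of the extent is a window or lies inside the hole. The gaps of a run are its *exposed* positions. A segment has no exposed positions.

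Starting from the full segment of the root, we split every nonempty piece into children.

- For a run, write its extent as $X_1\langle p\rangle X_2$, where $X_1$ and $X_2$ each have at most half of its nodes. Its children are the runs $X_1$ and $X_2$ and the full segment of $p$.
- For a segment $(H_i,H_j)$, choose a *splitting node* $v=u_\ell$ with $i\le\ell<j$. Choose it so that the *upper* segment $(H_i,H_\ell)$ and the *lower* segment $(H_{\ell+1},H_j)$ each have at most half of the nodes. Write $\mathrm{ch}(v)=X_1H_{\ell+1}X_2$. The children are the upper and lower segments and the runs $X_1$ and $X_2$.

Both choices are weighted medians.

**Lemma 4.** *For any $k>0$, a piece $A$ has $O(|A|/k)$ descendants of size greater than $k$, counting $A$ itself.*

*Proof.* The pieces that contain a given node and have size in $(k,2k]$ form a chain, in which each piece has more than half the size of its parent. In such a chain a segment can only be followed by a run, and a run only by a full segment.

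A chain of five pieces would therefore contain a full segment $P$, then a run, and then a full segment $P'$. The top of $P'$ is a light child of a node of $P$, so $|P'|\le|P|/2\le k$, a contradiction. Hence at most $4|A|/k$ descendants have size in $(k,2k]$. Sum this bound over $k,2k,4k,\dots$. ∎

By Lemma 4, finding each median by binary search on prefix sums builds the whole decomposition in linear time.

**Tables.** Let $A$ be a piece of $F$ and $B$ a piece of $G$. A point $(x,y)\in\mathrm{pos}(A)\times\mathrm{pos}(B)$ is a *terminal* if at least one coordinate is on the boundary of its piece and at least one coordinate is exposed. Let $T(A,B)$ be the set of terminals. For two runs it is the border of a rectangle, and for two segments it is empty.

The *table* of $(A,B)$ consists of:

- the *window values* $\mathrm{sim}(\mathrm{ext}(A),J)$ and $\mathrm{sim}(I,\mathrm{ext}(B))$, for all windows $I$ of $A$ and $J$ of $B$;
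- the values $D(s,t)$ for all $s\le t$ in $T(A,B)$.

We will compute the table from the *hole values* $\mathrm{sim}(\mathrm{hole}(A),J)$ and $\mathrm{sim}(I,\mathrm{hole}(B))$, where $I$ and $J$ range over the same windows.

To combine tables, fix $B$. A *slab* is a pair $(X,Z)$, where $X$ is a balanced interval of $F$ and $Z\subseteq X\times\mathrm{pos}(B)$ satisfies the following conditions.

- Every $(x,y)\in Z$ has $x$ a gap of $X$ or $y$ exposed in $B$.
- $Z$ contains $\{x\}\times\mathrm{pos}(B)$ for both endpoints $x$ of $X$.
- If $B$ has a nonempty hole, then $Z$ contains $\{x\}\times\partial B$ for every gap $x$ of $X$.

The set $Z$ is admissible. The slab is *solved* if $D$ is known on $Z$. For a run $A$, the table of $(A,B)$ solves the slab $(\mathrm{ext}(A),T(A,B))$.

**Lemma 5.** *Let $v\in F$. Each of the following takes $O(|\mathrm{pos}(B)|^2)$ time.*

*(a) Given $\mathrm{sim}(\langle v\rangle,J)$ for all windows $J$ of $B$, solve the slab $(\langle v\rangle,\{o(v),c(v)\}\times\mathrm{pos}(B))$.*

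*(b) Given $\mathrm{sim}(\langle v\rangle,\mathrm{hole}(B))$, and $\mathrm{sim}(\mathrm{ch}(v),J)$ for all windows $J$ of $B$, compute $\mathrm{sim}(\langle v\rangle,J)$ for all windows $J$ of $B$.*

*Proof.* Apply Lemma 2 with $y,y'\in\mathrm{pos}(B)$. A candidate whose interval or node lies inside the hole is at most $\mathrm{sim}(\langle v\rangle,\mathrm{hole}(B))$. Such a candidate occurs only when $[y,y']$ contains the hole, which is itself a window. All other candidates are given.

In both parts we thus have numbers attached to windows, and need their maximum over the windows contained in $[y,y']$. Two-dimensional running maxima give this for all $y,y'$. ∎

**Lemma 6.** *Let $(X_1,Z_1)$ and $(X_2,Z_2)$ be solved slabs such that $X_1$ ends where $X_2$ begins, and let $X=X_1X_2$. Suppose that $\mathrm{sim}(I,\mathrm{hole}(B))$ is known for every interval $I$ between two gaps of $X$. Then the slab $(X,Z_1\cup Z_2)$ can be solved in $O(|Z_1\cup Z_2|^\tau)$ time.*

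*Proof.* Let $x^*$ be the common endpoint. Only pairs with $x_s<x^*<x_t$ are new. An optimal word from $s$ to $t$ visits a point $r=(x^*,y)$. If $y\in\mathrm{pos}(B)$, then $r\in Z_1\cap Z_2$, and cutting at $r$ gives two known factors.

Otherwise $y$ is strictly inside the hole $\langle w\rangle$ of $B$. Since $y_s,y_t\in\mathrm{pos}(B)$, the word contains both brackets of $w$. The factor of $w$ goes from some $(x_1,o(w))$ through $r$ to some $(x_2,c(w))$. The interval $[x_1,x_2]\subseteq X$ is balanced and contains the gap $x^*$, so $x_1$ and $x_2$ are gaps of $X$. The two ends of the factor thus lie in $Z_1$ and $Z_2$ respectively. Their $D$-value is $\mathrm{sim}([x_1,x_2],\langle w\rangle)$, which is known. We get three known factors, and Lemma 3 applies. ∎

We call this operation *concatenating* the slabs.

**The Algorithm.** Given the hole values of $(A,B)$, we compute its table as follows.

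1. If $A$ or $B$ is empty, fill in the table directly. Otherwise, if $|A|<|B|$, exchange the roles of the two trees.
2. If $A$ is a run, with children $X_1$, $X_2$ and the full segment $P$ of $p$:
   - (a) Recursively compute the tables of $(X_1,B)$, $(P,B)$ and $(X_2,B)$.
   - (b) Solve the slab $(\langle p\rangle,Z_p)$. Here $Z_p$ consists of $\{o(p),c(p)\}\times\mathrm{pos}(B)$ and, if $B$ is a run, also $\mathrm{pos}(P)\times\partial B$.
   - (c) Concatenate the slabs of $X_1$, $\langle p\rangle$ and $X_2$.
3. If $A$ is a segment, with splitting node $v$ and children $A_{\rm up}$, $A_{\rm low}$, $X_1$ and $X_2$:
   - (a) Recursively compute the tables of $(A_{\rm low},B)$, $(X_1,B)$ and $(X_2,B)$.
   - (b) Solve the slab of $\mathrm{ext}(A_{\rm low})$ by Lemma 5(a). Concatenate it with those of $X_1$ and $X_2$ to obtain a solved slab $(\mathrm{ch}(v),Z_v)$.
   - (c) Compute $\mathrm{sim}(\langle v\rangle,J)$ for all windows $J$ of $B$ by Lemma 5(b). Then recursively compute the table of $(A_{\rm up},B)$.
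   - (d) If $B$ is a run, compute $D$ on $T(A,B)$ by Lemma 3.

**Lemma 7.** *The algorithm computes the table of $(A,B)$. Apart from its recursive calls it takes $O(N^\tau)$ time, where $N=1+\max\{|A|,|B|\}$.*

*Proof.* An empty piece has a single position, or is a segment whose extent equals its hole. So in step 1 every entry is zero or a hole value.

Every window of a child of $A$ is a window of $A$. So are $\langle v\rangle$ and the intervals between gaps in each concatenation. Hence all the values $\mathrm{sim}(I,\mathrm{hole}(B))$ that we need are given. The only children with nonempty holes are $A_{\rm low}$, which has the hole of $A$, and $A_{\rm up}$, whose hole values are computed in step 3(c). Every recursive call therefore has its input.

*Step 2(b).* Pairs within $\{o(p),c(p)\}\times\mathrm{pos}(B)$ are covered by Lemma 5(a). If $B$ is a run, pairs within $\mathrm{pos}(P)\times\partial B$ are in the table of $(P,B)$.

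Up to left-right symmetry, the remaining pairs have $s=(o(p),y)$ and $t=(x,y')$, with $x$ strictly inside $\langle p\rangle$ and $y'\in\partial B$. Suppose an optimal word reads the opening bracket of $p$ at $(o(p),y^*)$. This letter is never popped, so no node of $G$ that is open at $y^*$ closes later in the word. Since $y'$ is a gap of $B$, so is $y^*$. The letters before this point have no score. By Lemma 1,
$$D(s,t)=\max\{D((o(p),y^*),t): y\le y^*\le y',\ y^*\text{ a gap of }B\}.$$
These values are in the table of $(P,B)$, and running maxima take $O(N^2)$ time.

*Step 2(c).* The concatenated slab contains $T(A,B)$. A window value is a $D$-value between two terminals, unless it is $\mathrm{sim}(I,\mathrm{ext}(B))$ for a window $I$ strictly inside one of the trees of $A$. In that case it is in the table of a child.

*Steps 3(b) and 3(c).* If $v$ is a leaf, $\mathrm{ch}(v)$ is empty and step 3(b) is trivial. In all cases $Z_v=T(X_1,B)\cup T(X_2,B)$. The solved slab gives $\mathrm{sim}(\mathrm{ch}(v),J)$ for all windows $J$ of $B$, as Lemma 5(b) requires. It also gives $\mathrm{sim}(I,\mathrm{ext}(B))$ for all $I$ between two gaps of $\mathrm{ch}(v)$. Every other window of $A$ is a window of a child, and $\mathrm{ext}(A)=\mathrm{ext}(A_{\rm up})$. So we have all the window values. If $B$ is a segment, there are no terminals and we are done.

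*Step 3(d).* Let $B$ be a run, and let $Z_v'$ consist of the points of $Z_v$ whose second coordinate is a gap of $B$. Put
$$Z=T(A_{\rm up},B)\cup Z_v'\cup T(A_{\rm low},B).$$
This set contains $T(A,B)$. It is admissible because all its second coordinates are gaps of $B$. We know $D$ within each of the three sets, and between points that share a coordinate.

Take an optimal word between two points of $Z$. Its visits to points whose second coordinate is a gap of $B$ divide it into *atoms*. An atom is either a single bracket of $F$ or the factor of a root of $B$. An atom of the second kind spells a balanced interval of $F$. Hence, for any $u\in F$, an atom has exactly one end strictly inside $\langle u\rangle$ only if it is a single bracket of $u$.

Let $v'$ be the heavy child of $v$, if there is one. Cut the word before and after each atom that is a bracket of $v$. Also cut before the opening bracket of $v'$ and after its closing bracket, if these are atoms. All the cuts are at points of $Z$, and there are at most seven factors. By the previous paragraph, each factor is of one of four types:

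- it is a single bracket of $v$;
- neither end is strictly inside $\langle v\rangle$, so both ends are in $T(A_{\rm up},B)$;
- both ends are in $\mathrm{ch}(v)$ and neither is strictly inside $\langle v'\rangle$, so both are in $Z_v'$;
- both ends are in $\langle v'\rangle$, so both are in $T(A_{\rm low},B)$.

All the factors are known, and Lemma 3 applies.

Every point set used has size $O(N)$, and Lemma 3 is used $O(1)$ times. This gives the time bound. ∎

**Time Complexity.** Here we use the rule of always splitting the larger piece.

**Lemma 8.** *For pieces of size at most $d$, where $d\ge1$, the algorithm takes $O(d^\tau)$ time.*

*Proof.* No pair of pieces is reached twice, because the calls made by one call descend into different children of the split piece.

Let $N$ be a power of two, and consider a call $(A,B)$ with $N/2<\max\{|A|,|B|\}\le N$. Suppose that $A$ is not an initial piece. When its parent was split, that parent was at least as large as the other current piece, which is $B$ or an ancestor of $B$. The parent is also at least as large as $A$. So its size exceeds $N/2$. The same holds for $B$.

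By Lemma 4 there are $O(d/N)$ choices for each of $A$ and $B$. Calls on two empty pieces are charged to their callers. The total time is
$$\sum_{N=1,2,4,\dots;\ N<2d}O\big((d/N)^2N^\tau\big)=O(d^\tau),$$
since $\tau>2$. ∎

The full segments of the two roots have empty holes, so one call computes $\mathrm{sim}(F,G)$ in $O(n^\tau)$ time.

**Unequal Sizes and Small Degrees.** For the sharper bound, we use the recursion only on small pieces and connect them by a dynamic program.

**Theorem 1.** *The alignment distance can be computed in $O(nm\min\{\Delta,m\}^{\tau-2})$ time. With the naive product, the algorithm takes $O(nm\min\{\Delta,m\})$ time and $O(nm)$ space.*

*Proof.* Let $d=\min\{\Delta,m\}$. A *block* is a nonempty piece of size at most $d$ that has no parent or whose parent has size greater than $d$. A *hub* is the splitting node of a segment of size greater than $d$. Blocks and hubs are called *units*, and they partition the nodes. The extent of a hub $v$ is $\langle v\rangle$. Its windows are $\langle v\rangle$ and the intervals between two gaps of $\mathrm{ch}(v)$.

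A nonempty hole of a block is the extent of a hub, since such holes are created only at splitting nodes. For a hub $v$, start with $\mathrm{ch}(v)=X_1H_{\ell+1}X_2$ and keep splitting the runs of size greater than $d$. After empty intervals are discarded, this divides $\mathrm{ch}(v)$ into *parts*. Each part is either a run that is a block, or a single subtree that is the extent of a unit. By Lemma 4, $F$ has $O(n/d)$ units and $O(n/d)$ parts in total, and $G$ has $O(m/d)$ of each.

Order the units of each tree by increasing length of extent, and process the pairs of units lexicographically. For each pair we compute the window values, and for two blocks we compute the whole table. The last pair gives $\mathrm{sim}(F,G)$. Assume first that $d=\Delta<m$.

*Two blocks.* The hole values are window values of earlier pairs. Lemma 8 gives the table in $O(d^\tau)$ time.

*A hub $v$ with $a$ parts, and a block $B$.* Each part has a solved slab of $O(d)$ points. For a run it comes from its table with $B$, and for a subtree from Lemma 5(a). The values involving the hole of $B$ come from an earlier pair.

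Concatenate the slabs from left to right. After each concatenation keep only the points $(x,y)$ where $x$ is an endpoint of the current interval, or where $x$ is a gap and $y\in\partial B$. There are at most $\Delta+1$ gaps, so this is a slab of $O(d)$ points. The final slab and Lemma 5(b) give the window values in $O((a+1)d^\tau)$ time. A block of $F$ and a hub of $G$ are handled symmetrically.

*Two hubs $v$ and $w$, with parts $X_1,\dots,X_a$ and $Y_1,\dots,Y_b$.* We first compute $\mathrm{sim}(\mathrm{ch}(v),J)$ and $\mathrm{sim}(I,\mathrm{ch}(w))$ for all intervals $I$ and $J$ between gaps of $\mathrm{ch}(v)$ and $\mathrm{ch}(w)$. These values are zero if $a=0$ or $b=0$.

For a part $X$, let $\partial X$ be its two endpoints. Let $\Pi(X)$ be all its positions if it is a run, and $\partial X$ if it is a subtree. Define the *cell*
$$Z_{ij}=(\partial X_i\times\Pi(Y_j))\cup(\Pi(X_i)\times\partial Y_j).$$
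We know $D$ on each cell. It comes from a table if both parts are runs, from Lemma 5(a) if exactly one is, and from a window value otherwise. The union of the cells is admissible.

Let $S$ be the set of the $O(d)$ points whose coordinates are gaps of $\mathrm{ch}(v)$ and $\mathrm{ch}(w)$, at least one of them the first gap. We compute $D(s,t)$ for all $s\in S$ and $t\in Z_{ij}$, taking the cells in lexicographic order. These values include all those we want.

Consider the first point $r$ of an optimal word from $s$ to $t$ that lies in $X_i\times Y_j$. If $r=s$, then $s\in Z_{ij}$ and the value is known. Otherwise, by symmetry, we may assume that $i>1$ and $x_r$ is the left endpoint of $X_i$. There are two cases.

- If $y_r\in\Pi(Y_j)$, then $r\in Z_{i-1,j}\cap Z_{ij}$. Cutting at $r$ gives two known factors.
- Otherwise $Y_j$ is a subtree $\langle q\rangle$ and $y_r$ is strictly inside it. As in Lemma 6, the factor of $q$ goes from $(x_1,o(q))$ through $r$ to $(x_2,c(q))$, where $x_1\le x_r\le x_2$ are gaps of $\mathrm{ch}(v)$. Its first end lies in an earlier cell and its second end lies in $Z_{ij}$. The value $\mathrm{sim}([x_1,x_2],\langle q\rangle)$ is a window value of an earlier pair. We get three known factors.

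So it suffices to apply Lemma 3 to $O(d)$ points: those of $S$ and $Z_{ij}$, and the pairs of gaps in which one coordinate is the left endpoint of $X_i$ or $Y_j$. All the cells together take $O(abd^\tau)$ time.

For $J$ between two gaps of $\mathrm{ch}(w)$, Lemma 2 and monotonicity now give
$$\mathrm{sim}(\langle v\rangle,J)=\max\Big\{\mathrm{sim}(\mathrm{ch}(v),J),\ \max_{q}\mathrm{sim}(\langle v\rangle,\langle q\rangle)\Big\},$$
where $q$ ranges over the children of $w$ in $J$. The values $\mathrm{sim}(\langle v\rangle,\langle q\rangle)$ belong to earlier pairs. The values $\mathrm{sim}(I,\langle w\rangle)$ are obtained symmetrically. Finally, $\mathrm{sim}(\langle v\rangle,\langle w\rangle)$ is the largest of $\mathrm{sim}(\langle v\rangle,\mathrm{ch}(w))$, $\mathrm{sim}(\mathrm{ch}(v),\langle w\rangle)$ and $\eta(v,w)+\mathrm{sim}(\mathrm{ch}(v),\mathrm{ch}(w))$. These computations take $O(d^2)$ time.

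Summing over all pairs of units gives $O((n/d)(m/d)d^\tau)$ time.

Now let $d=m$. Then $G$ is a single block $B$ with an empty hole. For a hub $v$ of $F$, later pairs need only the values $\mathrm{sim}(\langle v\rangle,J)$. So during its concatenations we keep only the $O(m)$ points whose first coordinate is an endpoint of the current interval. This is a slab, and no bound on the degree is needed. The time is $O((n/m)m^\tau)$.

As for space, each of the $O(nm/d^2)$ pairs of units stores $O(d^2)$ values. A pair of hubs temporarily uses $O(abd^2)=O(nm)$ more. Along the recursion stack the larger size halves every $O(1)$ calls, by the proof of Lemma 4, so the stack takes $O(d^2)$ space. ∎

**Small Integer Costs.** We use the following result of Jin, Park, Saha and Xu [15], which derandomizes the algorithm of Chi, Duan, Xie and Zhang [8]. The min-plus product of two $N\times N$ integer matrices can be computed deterministically in $N^{(3+\omega)/2+o(1)}$ time if the second matrix has nondecreasing rows and entries in $\{1,\dots,N\}$.

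By negating, shifting, padding and reversing the columns, the same bound holds for max-plus products in which the second matrix has nondecreasing rows and entries of absolute value $O(N)$.

**Theorem 2.** *If all costs are integers of absolute value $O(1)$, then for every $\varepsilon>0$ the alignment distance can be computed in $O(nm^{(1+\omega)/2+\varepsilon})$ time.*

*Proof.* Run the algorithm of Theorem 1 with $d=m$, which is valid for every $\Delta$. It suffices to implement each use of Lemma 3 with $\tau=(3+\omega)/2+\varepsilon$. Let $N$ be as in Lemma 7 inside the recursion, and let $N=m$ at a hub. In every use, $Z$ lies on $O(1)$ horizontal and vertical lines.

We claim that the values of $D$ on $Z$ lie in at most two intervals of length $O(N)$. If $B$ has no nonempty hole, every value is in $[0,O(|B|)]$. Otherwise we are concatenating slabs inside a call $(A,B)$, and $[x_s,x_t]$ is a window of $A$. Unless the two intervals of the pair $(s,t)$ contain the respective holes of $A$ and $B$, one of them involves only $O(N)$ nodes, and $D(s,t)=O(N)$.

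If they do contain both holes, put $\sigma=\mathrm{sim}(\mathrm{hole}(A),\mathrm{hole}(B))$. Then $D(s,t)\ge\sigma$ by Lemma 1 and monotonicity. Also $D(s,t)\le\sigma+O(N)$, because deleting the nodes of $A$ and $B$ from an optimal word leaves an alignment of the holes. This proves the claim.

Assign every point of $Z$ to one of the lines. Replace the matrix $Q$ of Lemma 3 by
$$Q'(s,t)=\max\{Q(s,r): r\le t\text{ is assigned to the same line as }t\}.$$
Lemma 1 gives $Q\le Q'\le D$, so $Q'$ serves equally well. The columns of $Q'$ form $O(1)$ groups, one per line, and its rows are nondecreasing within each group. We compute its power by $O(1)$ multiplications from the right, treating each group separately. In each multiplication, the finite entries of both factors are covered by $O(1)$ integer intervals of a common length $L=O(N)$.

Take one interval $[\alpha,\alpha+L]$ for the left factor and one interval $[\beta,\beta+L]$ for the right factor. Replace a left entry $e$ by $\min\{e-\alpha,L\}$ if $e\ge\alpha$, and by $-L-1$ otherwise. Do the same on the right with $\beta$. The rows on the right stay nondecreasing, so the fast product applies.

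A nonnegative entry of this product cannot use the value $-L-1$. Adding $\alpha+\beta$ to it therefore gives a lower bound on the true entry. The bound is exact when the two intervals contain the summands of an optimal term. The maximum over the $O(1)$ pairs of intervals gives the true product. ∎

## 4 A Tight Lower Bound for Combinatorial Algorithms

Following the general plan of Bringmann et al. [6], we encode the vertices of a triangle by choices of nodes along paths. Their trees are easy to align, so we need different gadgets. In ours, $F$ has degree three and $G$ consists of stars. A *comb* in $F$ covers an interval of leaves of a star, and earns a score that can depend arbitrarily on the two ends of that interval.

**Theorem 3.** *Consider a complete tripartite graph with parts of sizes $n\ge m\ge d$ and integer edge weights in $[-W,W]$, where $W\ge1$. Deciding whether it has a triangle of positive weight reduces in $O(nm)$ time to one alignment distance computation. The tree $F$ has $O(n)$ nodes and degree at most $3$. The tree $G$ has $O(m)$ nodes and degree at most $4d+1$. The costs form a metric and are integers of size $O(d^2W)$.*

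*Proof.* By duplicating vertices, assume that $d$ divides $n$ and $m$. Divide the first two parts into groups of $d$ vertices. Number the vertices of each group, and of the third part, from $1$ to $d$. Put
$$M=4d+1,\quad \lambda=4W,\quad \Lambda=3\lambda M,\quad \Lambda'=2M\Lambda,\quad \Gamma=\Lambda'+3\Lambda+\lambda(M-3).$$

*The trees.* For each group of the second part, create a *star*, consisting of a center with leaves $1,\dots,M$.

For each group of the first part, create a *gadget*. It has a path $g_d,g_{d-1},\dots,g_0$, listed from the top. For $t\ge1$, the children of $g_t$ are a *filler* leaf, $g_{t-1}$, and another filler leaf. The children of $g_0$ are the roots of three combs. Comb $r$ has a path $e^r_0,\dots,e^r_{2d-2}$. The children of $e^r_i$ are a filler leaf followed by $e^r_{i+1}$, except that the last node of the path is a leaf. Exactly $i$ fillers of comb $r$ lie to the left of $e^r_i$, and the others are its descendants.

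To *hang* a list of trees, take a path whose $i$th node has as children the root of the $i$th tree followed by the next path node, if there is one. The tree $G$ hangs the $m/d$ stars. The tree $F$ hangs $m/d$ *dummy* leaves, then the $n/d$ gadgets, and then $m/d$ more dummy leaves.

*The scores.* Fix a gadget and a star. Let $t$ range over the group of the gadget, $k$ over the group of the star, and $j$ over the third part. Define partial functions by
$$\varphi_1(t,d+k)=\mathrm{wt}(t,k),\qquad \varphi_2(d+k,2d+j)=\mathrm{wt}(k,j),\qquad \varphi_3(2d+j,M-t)=\mathrm{wt}(j,t).$$
All nodes have distinct labels, and the scores are as follows.

| Node of $F$ | Node of $G$ | Score $\eta$ |
|---|---|---|
| dummy | center | $\Gamma$ |
| $g_t$, $t\ge1$ | center | $\Lambda'-2\lambda t$ |
| filler | star leaf | $2\lambda$ |
| $e^r_i$ | star leaf $y$ | $\Lambda-\lambda i+\varphi_r(y-i-1,y)$, if this is defined |

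All other scores are $0$. We may assume that such pairs are never matched, since a matched pair can be replaced by two nested unmatched nodes.

Every score lies in $[0,\Gamma]$. Put $c_{\rm del}=\Gamma$ and $c_{\rm rel}=2\Gamma-\eta$, and let two labels from the same tree have distance $\Gamma$. All nonzero costs lie in $[\Gamma,2\Gamma]$, so they form a metric.

We show that $\mathrm{sim}(F,G)>(m/d)\Gamma$ if and only if there is a positive triangle.

*From an alignment to a triangle.* If the score exceeds $(m/d)\Gamma$, the nodes of some star earn more than $\Gamma$. If its center were unmatched, the star would earn at most $M(\Lambda+W)<\Gamma$. If its center were matched to a dummy, its leaves would be unmatched and it would earn exactly $\Gamma$.

So the center is matched to some $g_t$. The matched leaves of the star are paired, in left-to-right order, with pairwise incomparable descendants of $g_t$. In particular, at most one path node of each comb is matched to them. If some comb has none, the star earns at most $\Lambda'+2(\Lambda+W)+2\lambda M<\Gamma$.

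Hence nodes $e^1_{i_1},e^2_{i_2},e^3_{i_3}$ are matched to leaves $y_1<y_2<y_3$. This leaves $h=2t+i_1+i_2+i_3$ fillers available. If $f$ of them are matched, then $f\le h$ and $f\le M-3$. The star earns
$$\Lambda'+3\Lambda+\lambda(2f-h)+\sum_{r=1}^3\varphi_r(y_r-i_r-1,y_r).$$
We have $2f-h\le M-3$, with equality only if $f=h=M-3$. Without equality the star earns at most $\Gamma-\lambda+3W<\Gamma$.

So every leaf of the star and every available filler is matched. With $y_0=t$, the left-to-right order forces $y_r=y_{r-1}+i_r+1$ for $r=1,2,3$, and $y_3=M-t$. Since the three values $\varphi_r(y_{r-1},y_r)$ are defined, $y_1=d+k$ and $y_2=2d+j$ for some $k$ and $j$. The star earns $\Gamma$ plus the weight of the triangle $(t,k,j)$, which must therefore be positive.

*From a triangle to an alignment.* Given a positive triangle $(t,k,j)$, consider the gadget of $t$ and the star of $k$. Put $(y_0,y_1,y_2,y_3)=(t,d+k,2d+j,M-t)$ and $i_r=y_r-y_{r-1}-1$, so that $0\le i_r\le2d-2$.

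Match $g_t$ to the center. Match the nodes $e^r_{i_r}$ and the $M-3$ available fillers, in order, to the $M$ leaves. This aligns the gadget with the star: in the bracket string of the gadget, make the brackets of each matched node joint with those of its partner. The score is $\Gamma$ plus the weight of the triangle.

Match the earlier stars to dummies on the left and the later stars to dummies on the right. Read the hanging trees in order, opening the nodes of the two hanging paths as they are reached. At the end, close these nodes in the reverse order of opening. The resulting word is proper and has score greater than $(m/d)\Gamma$. ∎

The combinatorial Boolean matrix multiplication conjecture states that no combinatorial algorithm multiplies Boolean $n\times n$ matrices in $O(n^{3-\varepsilon})$ time for any $\varepsilon>0$. By [20], it is equivalent to the same statement for triangle detection.

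**Corollary 1.** *Fix $0<\beta\le\alpha\le1$ and $\varepsilon>0$. Under this conjecture, no combinatorial algorithm aligns trees of sizes $O(n)$ and $O(n^\alpha)$ and degree $O(n^\beta)$ in $O(n^{1+\alpha+\beta-\varepsilon})$ time.*

*Proof.* We may assume $\varepsilon\le\beta$. Given an $n$-vertex graph, take three copies of its vertex set. Give edges weight $1$ and non-edges weight $-3$, so that the positive triangles are the triangles of the graph. Divide the second copy into sets of size $n^\alpha$ and the third into sets of size $n^\beta$. Apply Theorem 3 to each of the $O(n^{2-\alpha-\beta})$ pairs of sets. The supposed algorithm would then detect a triangle in $O(n^{3-\varepsilon})$ time. ∎

Theorem 3 also constrains algorithms that are not combinatorial. Taking $n=m=d$ and negating the weights, an $O(n^\rho)$-time alignment algorithm with $\rho\ge2$ gives an $O(n^\rho)$-time algorithm for negative triangle.

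## 5 Conclusions

We have reduced the worst-case time for tree alignment from $O(n^4)$ to the time of one min-plus product. The exponent of the problem now lies between those of negative triangle and min-plus product, as does the exponent of tree edit distance. For combinatorial algorithms, the bound $O(nm\min\{\Delta,m\})$ is conditionally tight for all polynomial relations among the three parameters.

Two questions remain. Our lower bound uses a large alphabet and non-uniform costs, and we do not know whether it holds for unit costs. We have also treated only the basic cost model. It would be useful to extend the algorithm to the richer operations on base pairs that are used for RNA structures [5].
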